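# Polynomial-time inference on Poisson means: only recovery can beat low-degree polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $d$ independent Poisson counts and ask what can be learned about their intensities in polynomial time. Low-degree polynomials are widely conjectured to give the answer. We consider an arbitrary prior on intensities of bounded ratio. We prove that an efficient procedure can beat polynomials of constant degree only if, at a slightly longer exposure, efficient statistics measure features of the intensities with arbitrarily large signal-to-noise ratio. When the intensities are a permutation-equivariant function of hidden sets, we convert such a statistic into an algorithm that recovers one of the sets. In every model of this kind, hardness of recovery therefore has three consequences. Least squares polynomials are optimal among efficient estimators of all functionals. The data are indistinguishable from a law determined by finitely many orders of moments of the prior. The low-degree conjecture for testing holds. The loss in exposure is $d^\gamma$, for any $\gamma>0$. As an application, the factor $\sqrt p$ in the risk bound of Collier and Dalalyan for the sum of a sparse family of Poisson means is essentially unavoidable in polynomial time, unless planted bicliques can be recovered.

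## 1. Introduction and problem formulation

Let $\beta\ge1$ be a constant and let $\theta\in[1/\beta,1]^d$ be unknown. We observe a vector $X_t$ whose entries are independent Poisson variables with means $t\theta_i$. We call $t$ the *exposure*. The aim is to estimate a functional $F(\theta)$ or to test a hypothesis on $\theta$.

Collier and Dalalyan (2018) studied one such problem. There $d=np$, $t=\mu_\infty/\sigma^2$ and $\theta=\mathbf M/\mu_\infty$, where all but $s$ columns of the $p\times n$ matrix $\mathbf M$ equal a known background. The target $L(\mathbf M)$ is the sum of the columns after subtraction of the background. Up to logarithms, their group thresholding estimator has risk at most $\mu_\infty\sigma^2(sp+s^2\sqrt p)$, whereas their lower bounds are of order $\mu_\infty\sigma^2(sp+s^2)$. They asked what can be achieved in polynomial time.

The same question arises for every functional and every parameter class. The usual response is to compute the performance of low-degree polynomials and to conjecture that no efficient algorithm does better.

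**Question (Q):** *When are low-degree polynomials really optimal among efficient procedures, and what must an algorithm be able to do in order to beat them?*

We let $d\to\infty$, and all exposures lie between $d^{-C}$ and $d^C$ for some constant $C$. An algorithm is *efficient* if its running time and the size of its output on $x\in\mathbb N^d$ are at most $(d+\|x\|_1)^{O(1)}$. It may be randomized and may use advice that depends on $d$. We write $\mathcal C$ for the class of functions that map $x$ to the expected output of an efficient algorithm. The symbol $\mathrm{negl}$ stands for a term that is $O(d^{-C})$ for every $C$.

Let $\theta$ be drawn from a prior $\pi$. A statistic $\varphi$ measures the feature $\mathbf E_\theta\varphi$ of the parameter, with noise variance $\mathbf{Var}_\theta\varphi$. The following assumption says that efficient measurements have a bounded signal-to-noise ratio.

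**Assumption (U) at exposure $T$:** *there is a constant $\kappa\ge1$ such that, for every $\varphi\in\mathcal C$,*
$$\mathbf{Var}\big(\mathbf E_\theta\varphi(X_T)\big)\le\kappa\,\mathbf E\big[\mathbf{Var}_\theta\varphi(X_T)\big]+\mathrm{negl}.$$

We show that (U) makes polynomials of constant degree optimal at exposure $Td^{-\gamma}$, for estimation and for testing. We also show that, when $\theta$ is generated by hidden sets, (U) can fail only if one of the sets can be recovered efficiently. In these models the answer to (Q) is therefore that an algorithm which beats low-degree polynomials yields an algorithm for recovery.

### 1.1 Relation to previous work

Polynomial estimators and priors with matching moments are classical tools in functional estimation (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011; Wu and Yang, 2016). There the priors have independent coordinates. Theorem 4(a) is a version of moment matching that needs no independence and applies to efficient procedures. In the Gaussian model, Collier and Dalalyan (2019) removed the factor $\sqrt p$ with an exponential-time estimator and left the polynomial-time question open.

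The low-degree conjecture is due to Hopkins (2018); see Kunisky, Wein and Bandeira (2019), and Schramm and Wein (2022) for estimation. General forms of it have counterexamples (Holmgren and Wein, 2021; Buhai et al., 2025), so some hypothesis is needed. Reductions from planted clique give conditional lower bounds one problem at a time (Berthet and Rigollet, 2013; Ma and Wu, 2015; Brennan, Bresler and Huleihel, 2018).

The closest result we know is that of Nagda and Raghavendra (2025). Assuming the planted clique conjecture, they show that low-degree polynomials have the optimal advantage in detecting a planted clique. Reductions from recovery to detection are known for particular problems (Alon et al., 2007; Applebaum, 2013; Hirahara and Shimizu, 2024). Our results hold for all models in a broad class, assume only that recovery is hard in the same model, and cover every functional.

Without computational restrictions, (U) is a Poincaré inequality expressed through estimation errors; compare Li and Zadik (2026). Polynomial approximation in Gaussian noise under curvature assumptions is studied in arXiv:2612.27425. Lemma 1 follows the scheme of Bramble and Hilbert (1970). The process in Theorem 3 is the Poisson form of sampling by successive posterior means (Montanari, 2023), with polynomials in place of these means.

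### 1.2 Agenda

Section 2 proves that least squares polynomials are optimal under (U). Section 3 derives (U) from hardness of recovery. Section 4 contains the lower bounds for tests and for the sum of a sparse family. Section 5 discusses the scope of the results, and Section 6 proves the lemmas.

### 1.3 Notation

We realize all the $X_t$ through one Poisson process. The symbol $\|\cdot\|$ is the $L^2$ norm under the joint law of $(\theta,X_t)$, and $\|\cdot\|_2$ is the Euclidean norm of a vector or tensor. For $I=(i_1,\dots,i_j)\in[d]^j$ put $\theta^I=\theta_{i_1}\cdots\theta_{i_j}$. Define $\partial_I$ and $D_I$ in the same way, with $D_i\psi(x)=\psi(x+e_i)-\psi(x)$.

Let $\psi$ have polynomial growth and let $\Psi(\theta)=\mathbf E_\theta\psi(X_t)$. Given $\theta$, the variable $\psi(X_t)$ has an orthogonal expansion in Charlier polynomials, whose component of degree $j$ we denote by $\Pi_j\psi$. We use the classical identities (Last and Penrose, 2011)
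$$\partial_I\Psi=t^j\,\mathbf E_\theta D_I\psi(X_t),\qquad \mathbf E_\theta(\Pi_j\psi)^2=\frac1{t^jj!}\sum_{I\in[d]^j}\theta^I(\partial_I\Psi(\theta))^2. \tag{1}$$
The map $\psi\mapsto\Psi$ is a bijection on the polynomials of degree at most $k$, and $\Pi_j$ vanishes on them for $j>k$.

We ignore rounding errors, which can be made exponentially small. Negligible terms are uniform over any family of statistics with common bounds on running time and output, because the advice can select the worst member for each $d$.

## 2. Least squares polynomial estimator

For a real functional $f$, let $\hat f_k$ be the polynomial in $X_t$ of degree at most $k$ that minimizes $\|f(\theta)-\hat f_k(X_t)\|$. For a vector functional $F$, define $\hat F_k$ coordinatewise and let $\mathbf{Var}(F)$ be the sum of the variances of the coordinates. Functionals are assumed to have polynomially many coordinates, each polynomially bounded.

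**Theorem 1.** *Let (U) hold at exposure $T$. Fix $k\ge0$ and suppose that*
$$\epsilon:=\kappa\beta^k(k+1)\,t/T\le1/8.$$
*Then $\hat F_k$ is efficient, and every efficient estimator $\hat F$ based on $X_t$ satisfies*
$$\mathbf E\|\hat F-F\|_2^2\ \ge\ \mathbf E\|\hat F_k-F\|_2^2-(8\epsilon)^{k+1}\mathbf{Var}(F)-\mathrm{negl}. \tag{2}$$
*Moreover, for real $f$ and $\psi\in\mathcal C$,*
$$\big|\mathbf E[(f-\hat f_k)\psi]\big|\le(8\epsilon)^{(k+1)/2}\,\mathbf{Var}(f)^{1/2}\,\|\psi\|+\mathrm{negl}. \tag{3}$$

For $k=0$, the theorem says that efficient estimators gain at most a fraction $8\kappa t/T$ over the prior mean. When $t\le Td^{-\gamma}$, larger values of $k$ identify this small gain to any polynomial accuracy. Section 4 needs this accuracy, because small gains on $d$ coordinates can add up to a powerful test.

*Proof.* The main step shows that a single polynomial, not depending on $\theta$, reproduces all the low components of an efficient statistic.

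**Lemma 1.** *Under the assumptions of the theorem, let $m\le k$. Every polynomial of degree at most $m$ with polynomially bounded norm $\|\cdot\|$ belongs to $\mathcal C$. For every $\psi\in\mathcal C$ there is a polynomial $q$ of degree at most $m$ such that*
$$\|\Pi_j(\psi-q)\|\le(2\epsilon)^{(m+1-j)/2}\|\psi\|+\mathrm{negl},\qquad 0\le j\le m.$$

In particular, $\hat f_0,\dots,\hat f_k$ belong to $\mathcal C$. We may assume that $f$ is centered. Put $\eta=\sqrt{2\epsilon}$, $\hat f_{-1}=0$ and $e_m=(2\eta)^{m+1}\|f\|$. We prove by induction on $m\le k$ that
$$|\mathbf E[(f-\hat f_m)\psi]|\le e_m\|\psi\|+\mathrm{negl}\qquad\text{for all }\psi\in\mathcal C. \tag{4}$$
For $m=-1$ this is the Cauchy–Schwarz inequality.

Assume (4) for all indices below $m$. We claim that
$$\|\Pi_j(f-\hat f_m)\|\le e_{j-1}+\mathrm{negl},\qquad 0\le j\le m. \tag{5}$$
For $j=0$, the left side is at most $\|f-\hat f_m\|\le\|f\|$. For $j\ge1$, the operator $\Pi_j$ annihilates both $f(\theta)$ and $\hat f_{j-1}$, so the left side is at most $\|\hat f_m-\hat f_{j-1}\|$. The normal equations and the induction hypothesis give
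$$\|\hat f_m-\hat f_{j-1}\|^2=\mathbf E[(f-\hat f_{j-1})(\hat f_m-\hat f_{j-1})]\le e_{j-1}\|\hat f_m-\hat f_{j-1}\|+\mathrm{negl},$$
which proves (5).

Now take $q$ from Lemma 1. The residual $f-\hat f_m$ is orthogonal to $q$. Given $\theta$, it is also a polynomial of degree at most $m$ in $X_t$. Therefore
$$\mathbf E[(f-\hat f_m)\psi]=\sum_{j=0}^m\mathbf E\big[\Pi_j(f-\hat f_m)\,\Pi_j(\psi-q)\big].$$
Up to a negligible term, the absolute value of this sum is at most
$$\sum_{j=0}^m(2\eta)^j\|f\|\,\eta^{m+1-j}\|\psi\|\le e_m\|\psi\|.$$
This proves (4), and hence (3).

Averaging an estimator over its internal randomness does not increase its risk. It thus suffices to prove (2) coordinatewise, for $\psi\in\mathcal C$. By (4) applied to $\psi-\hat f_k$,
$$\|f-\psi\|^2-\|f-\hat f_k\|^2\ge\|\psi-\hat f_k\|^2-2e_k\|\psi-\hat f_k\|-\mathrm{negl}\ge-e_k^2-\mathrm{negl}.\qquad\square$$

## 3. Planted sets

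Fix a constant $\ell$. For $a\le\ell$, let $S_a$ be a uniformly random subset of $[n_a]$ of size $s_a$, where $n_a\le d$ and $1\le s_a\le n_a/2$. The sets are independent, and we write $S=(S_1,\dots,S_\ell)$. Let the group $\mathcal G=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_\ell}$ act on $[d]$ by permutations. A *planted set model* is given by any map $S\mapsto\theta(S)\in[1/\beta,1]^d$ such that
$$\theta(gS)=g\,\theta(S)\qquad\text{for all }g\in\mathcal G.$$

This definition covers the Poisson versions of planted submatrices and subtensors, planted dense subgraphs and hypergraphs, two-community block models, and noisy sparse parities with a secret of fixed weight. An algorithm *recovers* if it outputs an index $a$ and a set $\hat S$ with $|\hat S\triangle S_a|\le s_a/100$.

**Theorem 2.** *In a planted set model, suppose that every efficient algorithm recovers from $X_T$ with probability less than $1/4$, for all large $d$. Then (U) holds at exposure $T$ with $\kappa=6400$.*

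*Proof.* Write $X=X_T$ and suppose that (U) fails for $\varphi\in\mathcal C$. Put
$$\Phi(S)=\mathbf E[\varphi(X)\mid S],\qquad V=\mathbf{Var}\,\Phi(S),\qquad W=\|\varphi(X)-\Phi(S)\|^2.$$
For some constant $C$ we have $V\ge\kappa W+d^{-C}$ for infinitely many $d$. For these $d$ we construct a recovery algorithm.

The idea is that a transposition changes $\Phi$ only if it moves an element across the boundary of a hidden set. We must measure this change without amplifying the noise. Equip $\mathcal G$ with the uniform measure, and let $\tau$ range over the transpositions of its factors.

**Lemma 2.** *There are seminorms $|\cdot|_\tau$ on the functions $u:\mathcal G\to\mathbb R$ with the following properties.*

1. *$\frac12\mathbf{Var}(u)\le\sum_\tau|u|_\tau^2\le\mathbf{Var}(u)$.*
2. *If $u(\cdot\,\tau)=u$, then $|u|_\tau=0$. Moreover, $|u(\cdot\,h)|_\tau=|u|_{h^{-1}\tau h}$ for $h\in\mathcal G$.*
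3. *$|u|_\tau^2=\mathbf E\big[u(g)\big(u(g\rho)-u(g\rho\tau)\big)\big]$, where $g$ is uniform and $\rho$ is an independent random element that can be sampled efficiently.*

Define $u_X(g)=\varphi(gX)$ and $u_S(g)=\Phi(gS)$. Since $\mathcal G$ acts transitively on the values of $S$, we have $\mathbf{Var}(u_S)=V$.

By property 2, $|u_S|_\tau=0$ when $\tau S=S$. The remaining transpositions of the factor $a$ exchange an element of $S_a$ with an element outside $S_a$. All such pairs $(S,\tau)$ form one orbit under $\mathcal G$, and $u_{hS}=u_S(\cdot\,h)$. By property 2 again, $|u_S|_\tau$ takes one value $c_a$ on all of them. Property 1 then gives
$$\sum_ac_a^2\,s_a(n_a-s_a)\ge V/2. \tag{6}$$

For each $g$, the pair $(gS,gX)$ has the law of $(S,X)$. The triangle inequality and property 1 therefore yield
$$\mathbf E\sum_\tau\big(|u_X|_\tau-|u_S|_\tau\big)^2\le\mathbf E\sum_\tau|u_X-u_S|_\tau^2\le W.$$

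By property 3, we can estimate $|u_X|_\tau^2$ from $X$ to any inverse polynomial accuracy, by averaging polynomially many independent runs of the algorithm for $\varphi$. Let $A_\tau$ be the square root of the positive part of this estimate. With enough runs,
$$\mathbf E\sum_\tau\big(A_\tau-|u_S|_\tau\big)^2\le2W+2d^{-C}/\kappa\le2V/\kappa.$$
Comparing with (6), we find an index $a$ with $c_a>0$ whose transpositions contribute at most $(4/\kappa)\,c_a^2s_a(n_a-s_a)$ to this expectation. The numbers $a$ and $c_a$ are part of the advice.

Join $i,j\in[n_a]$ by an edge if $A_{(ij)}>c_a/2$. In expectation, this graph differs from the complete bipartite graph between $S_a$ and its complement in at most $(16/\kappa)s_a(n_a-s_a)$ pairs. Choose a uniformly random vertex $i$ and output its neighborhood $\hat S$.

With probability at least $1/2$ we have $i\notin S_a$. Given this event, $\mathbf E|\hat S\triangle S_a|\le32s_a/\kappa=s_a/200$. By Markov's inequality, the algorithm recovers with probability at least $1/4$, a contradiction. $\square$

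## 4. Lower bounds for polynomial-time procedures

We first show that, under (U), efficient procedures see only the low moments of the prior.

**Theorem 3.** *Let (U) hold at exposure $T$, and let $t\le Td^{-\gamma}$ for a constant $\gamma>0$. For every constant $C$ there are a constant $k$ and an efficiently samplable random vector $Y$ such that, for every efficient test $\psi$ and all large $d$,*
$$|\mathbf E\psi(X_t)-\mathbf E\psi(Y)|\le d^{-C}.$$
*The integer $k$ depends only on $C$, $\gamma$ and the exponent bounding $t$. The law of $Y$ depends on $\pi$ only through its moments of order at most $2k$.*

*Proof.* Choose a polynomially large integer $N$ such that $h=t/N$ satisfies $dh\le1/2$ and $N(dh)^2\le d^{-C}/2$. Let $k\ge1$, to be fixed below.

For $1\le l<N$, let $\hat\theta_l$ be the least squares polynomial of degree at most $k$ for estimating $\theta$ from $X_{lh}$. Put $\hat\theta_0=\mathbf E\theta$. The normal equations involve only moments of $\pi$ of order at most $2k$. Let $\lambda_l$ be $\hat\theta_l$ with its coordinates clipped to $[1/\beta,1]$.

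Start from $Y_0=0$. Given $Y_l$, let $Y_{l+1}=Y_l+e_i$ with probability $h\lambda_{l,i}(Y_l)$ for each $i$, and let $Y_{l+1}=Y_l$ otherwise. Set $Y=Y_N$.

Put $e=(8\epsilon)^{(k+1)/2}$, so that $e=O(d^{-\gamma(k+1)/2})$. Clipping has little effect. Indeed, the function $\zeta=\hat\theta_{l,i}-\lambda_{l,i}$ belongs to $\mathcal C$. Since $\theta_i\in[1/\beta,1]$, it satisfies $(\theta_i-\hat\theta_{l,i})\zeta\le-\zeta^2$. Hence (3), at exposure $lh$, gives $\|\zeta\|\le e+\mathrm{negl}$. Using (3) again, for every $\chi\in\mathcal C$ with $|\chi|\le1$,
$$\big|\mathbf E[(\theta_i-\lambda_{l,i}(X_{lh}))\,\chi(X_{lh})]\big|\le2e+\mathrm{negl}. \tag{7}$$
For $l=0$ the left side is zero.

Define $V_l(x)=\mathbf E[\psi(Y_N)\mid Y_l=x]$. These functions take values in $[0,1]$. They belong to $\mathcal C$ because the chain can be simulated, and they satisfy
$$V_l=V_{l+1}+h\sum_i\lambda_{l,i}D_iV_{l+1}.$$
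Given $\theta$, the increment $X_{(l+1)h}-X_{lh}$ is within total variation $(dh)^2$ of the vector that equals $e_i$ with probability $h\theta_i$ and zero otherwise. Therefore
$$\big|\mathbf EV_{l+1}(X_{(l+1)h})-\mathbf EV_l(X_{lh})\big|\le h\sum_i\big|\mathbf E[(\theta_i-\lambda_{l,i})D_iV_{l+1}]\big|+(dh)^2,$$
where the functions on the right are evaluated at $X_{lh}$. Summing over $l$ and using (7), we get
$$|\mathbf E\psi(X_t)-\mathbf E\psi(Y)|\le2tde+d^{-C}/2+\mathrm{negl}.$$
This is at most $d^{-C}$ when $k$ is a large enough constant. $\square$

The same proof compares $X_{lh}$ with $Y_l$, for every $l\le N$ and every $\psi\in\mathcal C$ with values in $[0,1]$.

For a fixed vector $\theta^0\in[1/\beta,1]^d$, and $\theta,\theta'$ drawn independently from $\pi$, put
$$\chi_k^2=\sum_{j=1}^k\frac{t^j}{j!}\,\mathbf E\Big(\sum_i\frac{(\theta_i-\theta_i^0)(\theta_i'-\theta_i^0)}{\theta_i^0}\Big)^j.$$
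Then $1+\chi_k^2$ is the squared norm of the degree-$k$ likelihood ratio of $\pi$ against $\theta^0$ (Kunisky, 2021). Part (b) of the next theorem is the low-degree conjecture for this testing problem.

**Theorem 4.** *Let $\pi$ satisfy (U) at exposure $T$, and let $t\le Td^{-\gamma}$.*

*(a) Let $\pi'$ also satisfy (U) at exposure $T$, with the same moments as $\pi$ up to the order $2k$ of Theorem 3. Then every efficient test between $\pi$ and $\pi'$ has sum of errors at least $1-2d^{-C}$ for large $d$. In particular, suppose that $f\le0$ under $\pi$ and $f\ge2\Delta$ under $\pi'$. Then every efficient estimator of $f$ errs by at least $\Delta$ with probability at least $1/2-d^{-C}$ under one of the two priors.*

*(b) If $\chi_k^2=O(1)$ for every fixed $k$, the sum of errors of any efficient test between $\pi$ and $\theta^0$ is bounded away from zero. If $\chi_k^2\to0$ for every fixed $k$, this sum is at least $1-o(1)$.*

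*Proof.* In (a), the two priors give the same law of $Y$. The claim on estimators follows by thresholding the estimator at $\Delta$.

For (b), apply Theorem 3 with $C$ so large that $td^{1-C}\to0$ and $C\ge1$. Let $Y^0$ be the chain of its proof with $\lambda_l\equiv\theta^0$. The law of $Y_N^0$ is within total variation $N(dh)^2=o(1)$ of the null law.

Apply the chain rule, and bound the Kullback–Leibler divergence of each step by its chi-square divergence. This gives
$$\mathrm{KL}(Y_N\,\|\,Y_N^0)\le(\beta+1)\,h\sum_{l<N}\mathbf E\|\lambda_l(Y_l)-\theta^0\|_2^2.$$
The function $\|\lambda_l-\theta^0\|_2^2/d$ belongs to $\mathcal C$ and takes values in $[0,1]$. We may thus replace $Y_l$ by $X_{lh}$ at a total cost $O(td^{1-C})$. Removing the clipping can only increase the distance to $\theta^0$. It remains to use the following bound.

**Lemma 3.** *If $\chi_{k+1}^2=O(1)$, then $\mathbf E\|\hat\theta_l(X_{lh})-\theta^0\|_2^2=O(\chi_{k+1}^2/t)$, uniformly in $l$.*

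We obtain $\mathrm{KL}(Y_N\|Y_N^0)=O(\chi_{k+1}^2)+o(1)$. The sum of errors of any test between two laws is at least $\frac12e^{-\mathrm{KL}}$, and at least $1-\sqrt{\mathrm{KL}/2}$ (Tsybakov, 2009, Chapter 2). Theorem 3 transfers these bounds from $Y$ to $X_t$. $\square$

We now return to the sparse family. Let $n$ and $p$ be polynomially related and let $0<\gamma<1/2$. Take $s\le n^{1/2-\gamma}$ and $r=\lfloor p^{1/2-\gamma}\rfloor$. Consider a $p\times n$ matrix of fair coin flips in which a uniformly random block $R\times S$ of size $r\times s$ is set to one. We use the search form of the bipartite planted clique conjecture (see Brennan and Bresler, 2020).

**Assumption (B):** *every efficient algorithm recovers from this matrix, in the sense of Section 3, with probability $o(1)$.*

Let $\mathcal M$ be the set of $p\times n$ matrices with entries in $(0,\mu_\infty]$ and at most $s$ columns different from the background $\mu_\infty\mathbf 1_p$.

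**Theorem 5.** *Assume (B) and $1\le\mu_\infty/\sigma^2\le(np)^{O(1)}$. There is a universal constant $c>0$ such that every efficient estimator satisfies, for large $n$,*
$$\sup_{\mathbf M\in\mathcal M}\mathbf E\|\hat L-L(\mathbf M)\|_2^2\ge c\,\mu_\infty\sigma^2\,\frac{s^2p^{1/2-\gamma}}{\log^2(np)}.$$

*Proof.* By scaling, take $\mu_\infty=1$. Put $d=np$, $t=\sigma^{-2}$, $\kappa=6400$, $T=16\kappa t$ and $\delta=1/(\sqrt T\log d)$. Let $\theta$ equal $1-\delta$ on $R\times S$ and $1$ elsewhere. This is a planted set model with $\beta=2$, and $\theta\in\mathcal M$.

**Lemma 4.** *Let $P_0$ and $P_1$ be the Poisson laws with means $T$ and $T(1-\delta)$. There is a law $P_1'\le2P_0$ at negligible total variation distance from $P_1$ such that $P_1'$ and $2P_0-P_1'$ can be sampled efficiently.*

In the biclique matrix, replace each one by a draw from $P_1'$ and each zero by a draw from $2P_0-P_1'$. This is a rejection kernel in the sense of Brennan, Bresler and Huleihel (2018). Given $(R,S)$, the result has the law of $X_T$ up to a negligible error. By (B) and Theorem 2, Assumption (U) holds at exposure $T$.

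Theorem 1 with $k=0$ and $\epsilon=1/16$ now shows that the Bayes risk of any efficient estimator is at least $\frac12\mathbf{Var}(L)-\mathrm{negl}$. Since $L=-s\delta\,\mathbf 1_R$, we have $\mathbf{Var}(L)=s^2\delta^2r(1-r/p)$. The claim follows. $\square$

## 5. Concluding remarks and outlook

Theorems 1 to 4 reduce many computational questions about a planted set model to one. If the hidden sets cannot be recovered efficiently at exposure $T$, then at exposure $Td^{-\gamma}$ the best efficient estimators and tests are described by moments of constant order. Conversely, an efficient test that succeeds where the low-degree likelihood ratio stays bounded yields an efficient recovery algorithm at exposure larger by a factor $d^\gamma$.

The proofs of Theorems 1 to 4 remain valid if $\mathcal C$ is replaced by all functions of polynomial growth and all algorithms are allowed. The negligible term in (U) is then dropped. In this version $k$ is arbitrary in Theorem 1, and Theorem 3 holds in total variation. This gives an unconditional statement: below the statistical threshold for recovery, polynomials attain the Bayes risk of every functional to any polynomial accuracy. A gap between efficient and unrestricted estimators at exposure $t$ thus requires that recovery be statistically possible at exposure $td^\gamma$.

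The unrestricted form of (U) also holds for any prior with Poincaré constant $C_P$. By (1), one can take $\kappa=\max(1,\beta C_PT)$.

For $s\le n^{1/2-\gamma}$, Theorem 5 combines with the lower bound of order $\mu_\infty\sigma^2sp$ of Collier and Dalalyan (2018). Under (B), and in the range of noise levels of their upper bound, group thresholding is optimal among efficient estimators up to $p^\gamma$ and logarithms. We have not determined the polynomial-time rate for larger $s$, nor the unrestricted minimax rate.

The results have three other limitations. The intensities have a bounded ratio, hardness is assumed against algorithms with advice, and the testing results lose a factor $d^\gamma$ in exposure. It would be of interest to know whether this last loss can be reduced to a constant.

## 6. Proofs of the lemmas

*Proof of Lemma 1.* For $I\in[d]^j$, let $\pi_I$ be the probability measure proportional to $\theta^I\pi(d\theta)$. Choose a polynomial $Q$ of degree at most $m$ such that
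$$\mathbf E_{\pi_I}\partial_I(\Psi-Q)=0\qquad\text{for all }I\in[d]^j,\ 0\le j\le m. \tag{8}$$
This system is triangular in the coefficients of $Q$, so it has a unique solution, found from degree $m$ downward. Let $q$ be the polynomial with $\mathbf E_\theta q(X_t)=Q(\theta)$. It is obtained by replacing monomials with falling factorials divided by powers of $t$.

By (1), $(\mathbf E_{\pi_I}\partial_I\Psi)^2\le\beta^jt^jj!\,\|\psi\|^2$. The moments of $\pi_I$ lie in $[0,1]$, and $m$ is constant. Hence the coefficients of $Q$ and $q$ are at most $d^{O(1)}\|\psi\|$, and $q\in\mathcal C$. If $\psi$ is itself a polynomial of degree at most $m$, then $q=\psi$. This proves the first claim.

Fix $I\in[d]^j$ with $j\le m$. Put $\Gamma=\partial_I(\Psi-Q)$ and
$$\varphi(x)=t^j\,\mathbf E\big[D_I(\psi-q)(X_t)\mid X_T=x\big].$$
Given $X_T$, the vector $X_t$ is a binomial thinning of it, so $\varphi\in\mathcal C$. By (1), $\mathbf E_\theta\varphi(X_T)=\Gamma(\theta)$.

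By (8), the constant $c=0$ minimizes $\mathbf E[\theta^I(\Gamma-c)^2]$. Since $\theta^I\le1$, it follows that $\mathbf E[\theta^I\Gamma^2]\le\mathbf{Var}(\Gamma)$. Apply (U) to $\varphi$, compute $\mathbf{Var}_\theta\varphi$ by (1) at exposure $T$, and use $\beta^j\theta^I\ge1$. This gives
$$\mathbf E[\theta^I\Gamma^2]\le\kappa\beta^j\sum_{l\ge1}\frac1{T^ll!}\sum_{J\in[d]^l}\mathbf E\big[\theta^I\theta^J(\partial_J\Gamma)^2\big]+\mathrm{negl}.$$

Put $u_j=\|\Pi_j(\psi-q)\|^2$. Sum the last inequality over $I$ and divide by $t^jj!$. Since $\binom{j+l}{l}\le(k+1)^l$, we get
$$u_j\le\kappa\beta^j\sum_{l\ge1}\binom{j+l}{l}\Big(\frac tT\Big)^lu_{j+l}+\mathrm{negl}\le\sum_{l\ge1}\epsilon^lu_{j+l}+\mathrm{negl}.$$

The polynomial $q$ has no components of degree above $m$, so $\sum_{i>m}u_i\le\|\psi\|^2$. Write $b=m+1-j$. Downward induction on $j$ gives
$$u_j\le\Big(\sum_{l=1}^{b-1}\epsilon^l(2\epsilon)^{b-l}+\epsilon^b\Big)\|\psi\|^2+\mathrm{negl}=(2\epsilon)^b\|\psi\|^2+\mathrm{negl}.\qquad\square$$

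*Proof of Lemma 2.* Let $K$ be the number of transpositions $\tau$. Put $R_hu(g)=u(gh)$, and define
$$\mathcal L=\sum_\tau(\mathrm{Id}-R_\tau),\qquad B=\mathrm{Id}-\frac{\mathcal L}{2K}.$$
Then $0\preceq B\preceq\mathrm{Id}$. The set of transpositions is invariant under conjugation, so $B$ commutes with every $R_h$. Set
$$|u|_\tau^2=\frac1{2K}\sum_{l=0}^{2K-1}\big\langle u,B^l(\mathrm{Id}-R_\tau)u\big\rangle.$$
Each operator in this sum is a product of commuting positive semidefinite operators. Hence $|\cdot|_\tau$ is a seminorm.

Summing over $\tau$ gives $\langle u,(\mathrm{Id}-B^{2K})u\rangle$. The kernel of $\mathcal L$ consists of the constants, and its eigenvalues are integers (Diaconis and Shahshahani, 1981). On centered functions we therefore have $B^{2K}\preceq e^{-1}\mathrm{Id}$, which proves property 1.

Property 2 follows from $R_h^{-1}R_\tau R_h=R_{h^{-1}\tau h}$. For property 3, choose $l$ uniformly in $\{0,\dots,2K-1\}$ and let $\rho$ be the position after $l$ steps of the lazy random transposition walk, whose transition operator is $B$. $\square$

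*Proof of Lemma 3.* Put $\vartheta=\theta-\theta^0$ and $m_j=\mathbf E\,\vartheta^{\otimes j}$. Since $\theta_i^0\le1$,
$$t^j\|m_j\|_2^2\le j!\,\chi_{k+1}^2,\qquad1\le j\le k+1. \tag{9}$$
This settles the case $l=0$. Let $v=lh\in(0,t]$.

Let $g$ be a polynomial of degree at most $k$. Put $G(\theta)=\mathbf E_\theta g(X_v)$ and $z_j=v^{-j/2}\nabla^jG(\theta^0)$. Taylor's formula gives
$$v^{-j/2}\,\mathbf E\nabla^jG(\theta)=z_j+\sum_{b=1}^{k-j}\frac1{b!}\,z_{j+b}\big[v^{b/2}m_b\big],$$
where the brackets denote contraction of tensors. By (1), the left side has Euclidean norm at most $(\beta^jj!)^{1/2}\|g\|$. By (9) and downward induction on $j$, we obtain $\|z_j\|_2=O(\|g\|)$.

Take $g=\hat\theta_{l,i}-\theta_i^0$, which is the projection of $\vartheta_i$ on the polynomials of degree at most $k$. A second use of Taylor's formula gives
$$\|g\|^2=\mathbf E[\vartheta_iG(\theta)]=\sum_{j=0}^k\frac1{j!}\big\langle z_j,\,v^{j/2}m_{j+1}(i,\cdot)\big\rangle.$$
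Hence $\|g\|^2=O\big(\sum_{j\le k}t^j\|m_{j+1}(i,\cdot)\|_2^2\big)$. Summing over $i$ and using (9) proves the lemma. $\square$

*Proof of Lemma 4.* We have $P_1(x)/P_0(x)\le e^{\delta(T-x)}$. This ratio is at most $3/2$ on the set $E=\{x\ge T-\log(3/2)/\delta\}$. The lower tail of a Poisson law with mean at most $T$ is sub-Gaussian with variance $T$. Therefore
$$P_1(E^c)\le\exp\Big\{-\tfrac12\big(\log(3/2)\log d-1/\log d\big)^2\Big\}=\mathrm{negl}.$$
Let $P_1'$ be $P_1$ conditioned on $E$. For large $d$, both $P_1'$ and $2P_0-P_1'$ are probability measures bounded by $2P_0$. They can thus be sampled by rejection from $P_0$. $\square$

## References

Alon, N., Andoni, A., Kaufman, T., Matulef, K., Rubinfeld, R. and Xie, N. (2007). Testing $k$-wise and almost $k$-wise independence. *STOC*.

Applebaum, B. (2013). Pseudorandom generators with long stretch and low locality from random local one-way functions. *SIAM J. Comput.* 42.

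Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. *COLT*.

Bramble, J. H. and Hilbert, S. R. (1970). Estimation of linear functionals on Sobolev spaces with application to Fourier transforms and spline interpolation. *SIAM J. Numer. Anal.* 7.

Brennan, M. and Bresler, G. (2020). Reducibility and statistical-computational gaps from secret leakage. *COLT*.

Brennan, M., Bresler, G. and Huleihel, W. (2018). Reducibility and computational lower bounds for problems with planted sparse structure. *COLT*.

Buhai, R.-D., Hsieh, J.-T., Jain, A. and Kothari, P. K. (2025). The quasi-polynomial low-degree conjecture is false. *FOCS*.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* 39.

Collier, O. and Dalalyan, A. S. (2018). Estimating linear functionals of a sparse family of Poisson means. *Stat. Inference Stoch. Process.* 21.

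Collier, O. and Dalalyan, A. S. (2019). Multidimensional linear functional estimation in sparse Gaussian models and robust estimation of the mean. *Electron. J. Stat.* 13; arXiv:1712.05495.

Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* 57.

Hirahara, S. and Shimizu, N. (2024). Planted clique conjectures are equivalent. *STOC*.

Holmgren, J. and Wein, A. S. (2021). Counterexamples to the low-degree conjecture. *ITCS*.

Hopkins, S. B. (2018). *Statistical Inference and the Sum of Squares Method*. PhD thesis, Cornell University.

Kunisky, D. (2021). Hypothesis testing with low-degree polynomials in the Morris class of exponential families. *COLT*.

Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

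Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. *Probab. Theory Related Fields* 150.

*Learning a distribution can be exponentially easier than learning its score* (2026). arXiv:2612.27425.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Li, S. and Zadik, I. (2026). Functional inequalities from the fundamental limits of Bayesian estimation. arXiv:2611.05831.

Ma, Z. and Wu, Y. (2015). Computational barriers in minimax submatrix detection. *Ann. Statist.* 43.

Montanari, A. (2023). Sampling, diffusions, and stochastic localization. arXiv:2305.10690.

Nagda, A. and Raghavendra, P. (2025). On optimal distinguishers for planted clique. *FOCS*.

Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.

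Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* 62.
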